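\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\mathrm{SL}}

\title{Chern numbers and $\A^1$-homotopy types of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 14F42, 57R77; secondary 14C17, 14M15, 14M25}
\keywords{Chern numbers, complex cobordism, $\A^1$-homotopy, $\A^1$-$h$-cobordism}

\begin{document}

\begin{abstract}
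We show that in characteristic zero the $\A^1$-homotopy invariants among the rational linear combinations of Chern numbers of
smooth projective varieties are exactly the combinations of the Euler characteristics $\chi_p$. From dimension three on,
$\A^1$-weak equivalence is strictly coarser than the $\A^1$-$h$-cobordism of Asok and Morel. From dimension four on, one
$\A^1$-homotopy type can contain infinitely many $\A^1$-$h$-cobordism classes. We also answer a question of Asok, Kebekus and Wendt
by exhibiting a variety that has the $\A^1$-homotopy type of a projective bundle but is not $\A^1$-$h$-cobordant to one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of results}

Asok and Morel~\cite{AM} proposed to classify smooth proper varieties over a field $k$ along the lines of surgery theory.
One first classifies them up to $\A^1$-weak equivalence in the sense of Morel and Voevodsky~\cite{MV}. One then tries to list
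the varieties of a given $\A^1$-homotopy type up to an algebraic version of $h$-cobordism. This second step is their
\emph{$\A^1$-surgery problem}. Here an \emph{$\A^1$-$h$-cobordism} between $X$ and $X'$ is a smooth variety $W$ with a proper
surjection $W\to\A^1$ whose scheme-theoretic fibres over $0$ and $1$ are $X$ and $X'$, such that both inclusions are
$\A^1$-weak equivalences. Two varieties are \emph{$\A^1$-$h$-cobordant} if they are joined by a finite chain of such cobordisms.

In topology, the first invariants that separate manifolds of one homotopy type are characteristic classes. Since
$\A^1$-$h$-cobordant varieties have the same Chern numbers, one needs to know how many of these numbers are already fixed by the
$\A^1$-homotopy type. In dimension $n$, the Hirzebruch--Riemann--Roch theorem writes each of the numbers
$$
\chi_p(X)=\sum_q(-1)^q\dim H^q(X,\Omega^p_X)\ ,\qquad 0\leq p\leq n\ ,
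$$
as a linear combination of Chern numbers. These account for all the invariants:

\begin{thm}\label{t:inv}
Let $k$ be a field of characteristic zero. A rational linear combination of Chern numbers is an $\A^1$-homotopy invariant of smooth
projective $k$-varieties if and only if it lies in the span of the $\chi_p$.
\end{thm}

The necessity of this condition holds over every field, and it is enough to assume invariance on toric varieties.
The span of the $\chi_p$ has dimension $\lfloor n/2\rfloor+1$. The only Chern monomials it contains are $c_n$ and $c_1c_{n-1}$;
see~\cite{LW,ST}. For $n\leq2$ it contains all Chern numbers, but for $n\geq3$ it does not, and so the two equivalence relations
considered by Asok and Morel differ. The following results are valid over an arbitrary field.

\begin{thm}\label{t:Fano}
In every dimension $n\geq3$ there are two smooth toric Fano varieties that are $\A^1$-weakly equivalent but not
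$\A^1$-$h$-cobordant.
\end{thm}

The bound on the dimension cannot be lowered for rational varieties over an algebraically closed field, because the two relations
coincide for rational surfaces~\cite{AM}. In dimension at least four, the difference between them is not even finite:

\begin{thm}\label{t:inf}
In every dimension $n\geq4$ there is a sequence of $\A^1$-weakly equivalent smooth projective toric varieties $Z_0,Z_1,Z_2,\ldots$
along which the Chern number $c_1^n$ is strictly increasing. In particular, their common $\A^1$-homotopy type contains infinitely
many $\A^1$-$h$-cobordism classes.
\end{thm}

Thus the $\A^1$-structure set of~\cite{AM} can be infinite, even after dividing by the self-equivalences of the homotopy type.

Asok, Kebekus and Wendt~\cite[Question~6.9.2]{AKW} asked whether a variety with the $\A^1$-homotopy type of a projective bundle can
fail to be $\A^1$-$h$-cobordant to a projective bundle. It can:

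\begin{thm}\label{t:bundle}
There is a smooth projective variety that is $\A^1$-weakly equivalent to the projectivisation of a vector bundle of rank four, but
is not $\A^1$-$h$-cobordant to the projectivisation of any vector bundle of rank at least two over a smooth projective variety.
\end{thm}

Our example has dimension $21$. It does not decide the special case of $\PP^1$-bundles over $\PP^2$, which are the main subject
of~\cite{AKW}. We also do not decide whether an $\A^1$-homotopy type of threefolds can contain infinitely many
$\A^1$-$h$-cobordism classes.

\subsection*{History and outline}

The $\A^1$-surgery problem has so far been studied mainly in low dimensions. Asok and Morel~\cite{AM} treated rational surfaces, and
Asok~\cite{Asok} distinguished $\A^1$-homotopy types of projective bundles of higher dimension. Asok, Kebekus and Wendt~\cite{AKW}
classified $\PP^1$-bundles over $\PP^2$ up to $\A^1$-weak equivalence, and constructed $\A^1$-$h$-cobordisms between many of them.
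They also showed that one cobordism is not always enough where a chain of cobordisms exists. We know of no earlier example of
$\A^1$-weakly equivalent smooth projective varieties that are not joined by any chain.

The topological counterpart of Theorem~\ref{t:inv} is a problem of Hirzebruch~\cite{Hir}, solved by Kotschick~\cite{Ko}: the
combinations of Chern numbers invariant under orientation-preserving diffeomorphisms are those of the Euler and Pontryagin numbers.
Following a strategy of Kahn~\cite{Kahn} for almost complex manifolds, Kotschick observed that differences of equivalent varieties
span an ideal in the complex cobordism ring. It is then enough to find, in each dimension, one difference with non-zero Milnor
number. He obtained these differences from projective bundles over two orientation-reversingly homeomorphic surfaces.

We take this idea from~\cite{Ko}. The surfaces used there have different Hodge numbers, so they cannot be $\A^1$-weakly equivalent.
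However, $\PP^1\times\PP^1$ has an $\A^1$-self-equivalence that reverses the sign of the intersection form, which comes from the
simplest case of Jouanolou's device~\cite{J}. Projective bundles over this surface give a generator in every dimension $n\geq3$.
The generators in dimensions one and two are not differences of equivalent varieties, and this is why the answer in
Theorem~\ref{t:inv} is the $\chi_y$-genus.

Theorem~\ref{t:inf} needs infinitely many self-equivalences. We obtain them from an $\A^1$-homotopy version of the familiar fact,
used by Wall~\cite{Wall}, that the reflection in an exceptional curve is induced by a diffeomorphism. To make these visible in Chern
numbers we use projective bundles over the product of a surface and a curve. This device is due to Schreieder and Tasin~\cite{ST},
who applied it to Dolgachev surfaces to find unbounded Chern numbers on a fixed smooth manifold. Finally, Theorem~\ref{t:bundle}
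uses two flag varieties with the same Levi subgroup. Over the complex numbers these are different invariant complex structures on one
homogeneous space, as studied by Borel and Hirzebruch~\cite{BH}.

\section{Cobordism and $\A^1$-homotopy}\label{s:cob}

We write $X\simeq Y$ if the smooth $k$-varieties $X$ and $Y$ are isomorphic in the unstable $\A^1$-homotopy category. The following
facts from~\cite{MV} will be used.
\begin{enumerate}
\item[(H1)] A Zariski locally trivial fibration whose fibre is an affine space is an $\A^1$-weak equivalence. If $X\simeq Y$, then
$X\times Z\simeq Y\times Z$ for every smooth $Z$.
\item[(H2)] If $X$ is the union of open subsets $U$ and $V$, then $X$ is the homotopy pushout of $U\leftarrow U\cap V\to V$. A map
of pushout diagrams that is an $\A^1$-weak equivalence in each term induces an $\A^1$-weak equivalence of homotopy pushouts.
\item[(H3)] An $\A^1$-weak equivalence of smooth varieties induces an isomorphism of Picard groups.
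\end{enumerate}
The next two lemmas record the invariants of the two equivalence relations that we need. Both are standard.

\begin{lem}\label{l:Hodge}
In characteristic zero, $\A^1$-weakly equivalent smooth projective varieties have the same Hodge numbers, and hence the same $\chi_p$.
\end{lem}
\begin{proof}
The functor sending a smooth variety to its motive in $DM^{\mathrm{eff}}(k)$ factors through the $\A^1$-homotopy
category~\cite{V}. Effective Chow motives embed fully faithfully in $DM^{\mathrm{eff}}(k)$, see~\cite[Proposition~20.1]{MVW}. So the
two varieties have isomorphic Chow motives. Correspondences of degree zero act functorially on each group $H^q(-,\Omega^p)$, see for
example~\cite{CR}, and the claim follows.
\end{proof}

\begin{lem}\label{l:hcob}
Let $X$ and $X'$ be $\A^1$-$h$-cobordant smooth proper varieties. Then they have the same dimension $n$ and the same Chern numbers.
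Moreover, there is an isomorphism $\Pic X\cong\Pic X'$ that takes $K_X$ to $K_{X'}$ and preserves the form $D\mapsto D^n$.
\end{lem}
\begin{proof}
We may assume that there is a single cobordism $W\to\A^1$. This morphism is flat, so the two fibres have the same dimension. By
conservation of number~\cite[Section~10.2]{F}, any polynomial of weight $n$ in the Chern classes of vector bundles on $W$ has the same
degree on both fibres. The normal bundles of the fibres are trivial, so the Chern classes of $W$ restrict to those of $X$ and of $X'$.
This gives the equality of Chern numbers. By (H3), both restrictions $\Pic X\leftarrow\Pic W\to\Pic X'$ are bijective, and the
resulting isomorphism has the stated properties.
\end{proof}

Let $\Omega^U_\star\otimes\Q$ be the rational complex cobordism ring. The Chern numbers of weight $n$ are linear coordinates on
$\Omega^U_{2n}\otimes\Q$. Hence a smooth projective $k$-variety $X$ of dimension $n$ has a class $[X]\in\Omega^U_{2n}\otimes\Q$,
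defined by its Chern numbers, and $[X\times Y]=[X]\cdot[Y]$. Let $s_n$ be the Chern number given by the sum of the $n$-th powers of the
Chern roots. By Milnor's theorem~\cite{Mi,St}, $\Omega^U_\star\otimes\Q$ is the polynomial ring on any sequence of elements
$\beta_n\in\Omega^U_{2n}\otimes\Q$, $n\geq1$, with $s_n(\beta_n)\neq0$. The projective spaces form such a sequence. The genus
$\chi_y=\sum_p\chi_py^p$ is a ring homomorphism $\Omega^U_\star\otimes\Q\to\Q[y]$.

\begin{defn}
Let $\cA_{2n}\subset\Omega^U_{2n}\otimes\Q$ be the span of the differences $[X]-[Y]$, where $X\simeq Y$ are smooth projective toric
$k$-varieties of dimension $n$.
\end{defn}

Products of projective spaces are toric and span the cobordism ring. So the sum $\cA_\star$ of these subspaces is an ideal, by (H1).
In Section~\ref{s:proofs} we prove:

\begin{thm}\label{t:gen}
The ring $\Omega^U_\star\otimes\Q$ has polynomial generators $\beta_1=[\PP^1]$, $\beta_2=[\PP^2]$, $\beta_3,\beta_4,\ldots$ such that
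$\beta_n\in\cA_{2n}$ and $\chi_y(\beta_n)=0$ for all $n\geq3$.
\end{thm}

Theorem~\ref{t:inv} is a consequence. Let $\J_\star$ be the ideal generated by the $\beta_n$ with $n\geq3$. It is contained both in
$\cA_\star$ and in the kernel of $\chi_y$. In degree $2n$, the quotient by $\J_\star$ has the basis $\beta_1^{n-2j}\beta_2^j$ with
$0\leq j\leq n/2$. The polynomials
$$
\chi_y(\beta_1^{n-2j}\beta_2^j)=(1-y)^{n-2j}(1-y+y^2)^j
$$
vanish to different orders at $y=1$, so they are linearly independent. Therefore $\J_{2n}$ is exactly the common kernel of
$\chi_0,\ldots,\chi_n$. An $\A^1$-homotopy invariant combination of Chern numbers vanishes on $\cA_{2n}\supset\J_{2n}$, and so lies in
the span of the $\chi_p$. This holds over any field. The converse in characteristic zero is Lemma~\ref{l:Hodge}.

\section{Rational surfaces with useful self-equivalences}\label{s:surf}

We need to carry bundles along with the self-equivalences of a surface, so we state the results for bundles from the start. Let $F$
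be a smooth variety with a $\Gm$-action. For a line bundle $L$ on a smooth variety $B$, let $F(L)\to B$ be the associated Zariski
locally trivial bundle with fibre $F$.

Let $Q\subset\PP^1\times\PP^1$ be the complement of the diagonal. Its two projections $\pi_1,\pi_2\colon Q\to\PP^1$ are Zariski locally
trivial with fibre $\A^1$. The line bundle $\OO(1,1)$ of the diagonal is trivial on $Q$, so
\begin{equation}\label{eq:Q}
\pi_1^*\OO(1)\cong\pi_2^*\OO(-1)\ .
\end{equation}

\begin{lem}\label{l:flip}
For the bundles over $\PP^1\times\PP^1$ we have $F(\OO(1,1))\simeq F(\OO(1,-1))$.
\end{lem}
\begin{proof}
By~\eqref{eq:Q}, the line bundles $(1\times\pi_1)^*\OO(1,1)$ and $(1\times\pi_2)^*\OO(1,-1)$ on $\PP^1\times Q$ are isomorphic. The
$F$-bundle associated with this line bundle is therefore an $\A^1$-bundle over each of the two varieties. Now apply (H1).
\end{proof}

The second construction is local near an exceptional curve $E$ on a surface. Denote by
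$$
r_E(L)=L+2(L\cdot E)E
$$
the reflection in $E$, where we write the Picard group additively. It preserves the intersection form and sends $E$ to $-E$. In
particular it does not fix the canonical class.

\begin{prop}\label{p:refl}
Let $\sigma\colon S\to S_0$ be the blowup of a smooth projective surface at the origin $p$ of an open subset $U\cong\A^2$, and let $E$
be the exceptional curve. Then $F(L)\simeq F(r_E(L))$ for every line bundle $L$ on $S$.
\end{prop}
\begin{proof}
Write $L=\sigma^*L_0+aE$, so that $r_E(L)=\sigma^*L_0-aE$. We describe $F(L)$ as a homotopy pushout, and then show that the result
does not depend on the sign of $a$.

Cover $S$ by $S\setminus E=S_0\setminus\{p\}$ and $\widetilde U=\sigma^{-1}(U)$. These intersect in $U^\circ=\A^2\setminus\{0\}$.
Fix a trivialisation of $L_0$ over $U$, and trivialise $\OO(E)$ off $E$ by its canonical section. This identifies the part of $F(L)$
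over $S\setminus E$ with
$$
M=F(L_0)|_{S_0\setminus\{p\}}\ ,
$$
and the part over $U^\circ$ with the image of an open embedding $j\colon U^\circ\times F\to M$. Neither $M$ nor $j$ depends on $a$.

The surface $\widetilde U$ is the total space of $q\colon\OO(-1)\to\PP^1$. On it $\OO(E)=q^*\OO(-1)$, and the canonical section is the
tautological one. Thus the part of $F(L)$ over $\widetilde U$ is an $\A^1$-bundle over
$$
F(\OO(-a))=(U^\circ\times F)/\Gm\ ,\qquad t\cdot(v,x)=(tv,t^{-a}x)\ .
$$
The restriction of this $\A^1$-bundle projection to $U^\circ\times F$ is the quotient map. By (H1) and (H2), $F(L)$ is equivalent to
the homotopy pushout of
$$
M\xleftarrow{\ j\ }U^\circ\times F\longrightarrow F(\OO(-a))\ .
$$

Next we replace $U^\circ$ by $\SL_2$. The first column defines an $\A^1$-bundle $u\colon\SL_2\to U^\circ$. Put
$d(t)=\operatorname{diag}(t,t^{-1})$. The lines spanned by the two columns identify $\SL_2/d(\Gm)$ with $Q$. Hence the quotient
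$$
N_a=(\SL_2\times F)/\Gm\ ,\qquad t\cdot(g,x)=(g\,d(t),t^{-a}x)\ ,
$$
is the pullback of $F(\OO(-a))$ along $\pi_1$, and is an $\A^1$-bundle over $F(\OO(-a))$. Set $h(g,x)=j(u(g),x)$, and let $\rho_a$ be
the quotient map to $N_a$. Then $F(L)$ is equivalent to the homotopy pushout of
\begin{equation}\label{eq:span}
M\xleftarrow{\ h\ }\SL_2\times F\xrightarrow{\ \rho_a\ }N_a\ .
\end{equation}
In the same way, $F(r_E(L))$ is equivalent to the homotopy pushout of~\eqref{eq:span} with $-a$ in place of $a$.

Consider the path of matrices
$$
\gamma(s)=\begin{pmatrix}1&-s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s&1\end{pmatrix}\begin{pmatrix}1&-s\\0&1\end{pmatrix}\ ,
\qquad\gamma(0)=1\ ,\qquad\gamma(1)=w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\ .
$$
Since $d(t)w=w\,d(t^{-1})$, the automorphism $R(g,x)=(gw,x)$ of $\SL_2\times F$ descends to an isomorphism $N_a\to N_{-a}$. So the
diagram for $-a$ is isomorphic to
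\begin{equation}\label{eq:span2}
M\xleftarrow{\ h\circ R\ }\SL_2\times F\xrightarrow{\ \rho_a\ }N_a\ .
\end{equation}
Finally, consider the diagram
$$
M\longleftarrow\SL_2\times F\times\A^1\longrightarrow N_a
$$
whose two maps send $(g,x,s)$ to $h(g\gamma(s),x)$ and to $\rho_a(g,x)$. The inclusions at $s=0$ and $s=1$ map~\eqref{eq:span}
and~\eqref{eq:span2} to this diagram, by $\A^1$-weak equivalences in each term. By (H2), all three homotopy pushouts are equivalent.
\end{proof}

Two exceptional curves that meet transversally in one point give reflections whose product has infinite order. This already happens
on the toric del Pezzo surface of degree seven.

\begin{lem}\label{l:orbit}
Let $S$ be the blowup of $\PP^2$ in two torus fixed points. There are line bundles $L_0,L_1,L_2,\ldots$ on $S$ with
$$
L_m^2=-1\ ,\qquad c_1(S)\cdot L_m=4m^2+2m+1\ ,
$$
such that $F(L_m)\simeq F(L_0)$ for all $m$ and all $F$.
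\end{lem}
\begin{proof}
Let $E$ and $E'$ be the two exceptional curves, and let $C$ be the strict transform of the line through the two points. All three
curves have square $-1$ and anticanonical degree $1$. Moreover $E\cdot C=E'\cdot C=1$ and $E\cdot E'=0$. Each of them contracts to a
torus fixed point of a smooth toric surface, so Proposition~\ref{p:refl} applies to $E$ and to $C$. Put
$$
L_m=E'+2m^2C+2m(m+1)E\ .
$$
Then $L_m\cdot C=2m+1$, and so $r_C(L_m)=E'+2(m+1)^2C+2m(m+1)E$. This class has intersection number $2m+2$ with $E$, whence
$r_Er_C(L_m)=L_{m+1}$. It follows that $F(L_{m+1})\simeq F(L_m)$ and that $L_m^2=L_0^2=-1$. The anticanonical degree of $L_m$ is the
sum of its three coefficients.
\end{proof}

\section{Chern numbers of split projective bundles}\label{s:calc}

Let $L$ be a line bundle on a smooth projective variety $B$, and put $\ell=c_1(L)$. For $r\geq1$ let
$$
\pi\colon P_r(L)=\PP(L\oplus\OO_B^{\oplus r})\longrightarrow B
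$$
be the bundle of lines. It equals $F(L)$ for $F=\PP^r$, with $\Gm$ scaling the first coordinate. It is toric if $B$ is. Let $\xi$ be the
first Chern class of the dual of the tautological line bundle. The relative Euler sequence and the relation $\xi^r(\xi+\ell)=0$ give
\begin{equation}\label{eq:bundle}
c(P_r(L))=(1+\xi+\ell)(1+\xi)^r\,c(B)\ ,\qquad\pi_*\xi^{r+i}=(-\ell)^i\quad(i\geq0)\ ,
\end{equation}
while $\pi_*\xi^i=0$ for $i<r$. The next proposition is a variant of the calculations in~\cite{Ko,ST}.

\begin{prop}\label{p:calc}
Let $n=\dim B+r$ be the dimension of $P_r(L)$.
\begin{enumerate}
\item If $\dim B=2$, then $s_n(P_r(L))=\frac12(n-2)(n+1)\,\ell^2$.
\item If $\dim B=2$ and $r=1$, then $c_1^3(P_1(L))=6\,c_1(B)^2+2\,\ell^2$.
\item If $\dim B=3$, then there is a constant $\kappa_n$, depending only on $n$, such that
$$
c_1^n(P_r(L))=\binom n3(r+1)^r\,c_1(B)^3+\frac12\,n\,r\,(r+1)^{r+1}\,c_1(B)\,\ell^2+\kappa_n\,\ell^3\ .
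$$
\end{enumerate}
\end{prop}
\begin{proof}
For $t\in\Q$ let $\mu_i(t)=\pi_*(\xi+t\ell)^{r+i}$. By~\eqref{eq:bundle} this is a multiple of $\ell^i$, with a coefficient that
depends only on $r$, $i$ and $t$. The first three values are
$$
\mu_0(t)=1\ ,\qquad\mu_1(t)=\big((r+1)t-1\big)\ell\ ,\qquad\mu_2(t)=\Big(1-(r+2)t+\binom{r+2}2t^2\Big)\ell^2\ .
$$
In the situation of (1) we have $n\geq3$, so the $n$-th power sum of the Chern roots of $B$ vanishes. Therefore
$$
s_n(P_r(L))=r\mu_2(0)+\mu_2(1)=\Big(r+\frac{r(r+1)}2\Big)\ell^2=\frac{r(r+3)}2\,\ell^2\ ,
$$
which is (1), since $r=n-2$.

For the other two claims take $t=1/(r+1)$. Then $c_1(P_r(L))=c_1(B)+(r+1)(\xi+t\ell)$, and
$$
\mu_1(t)=0\ ,\qquad\mu_2(t)=\frac r{2(r+1)}\,\ell^2\ .
$$
With $d=\dim B$, the binomial theorem gives
$$
c_1^n(P_r(L))=\sum_{i=0}^d\binom n{d-i}(r+1)^{r+i}\,c_1(B)^{d-i}\,\mu_i(t)\ .
$$
Claims (2) and (3) are the cases $(d,r)=(2,1)$ and $d=3$ of this formula.
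\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

For $n\geq3$ consider the toric varieties
$$
X_n=P_{n-2}(\OO(1,1))\ ,\qquad Y_n=P_{n-2}(\OO(1,-1))
$$
of dimension $n$ over $\PP^1\times\PP^1$. By Lemma~\ref{l:flip} we have $X_n\simeq Y_n$. The two line bundles have squares $2$ and $-2$.

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Put $\beta_n=[X_n]-[Y_n]\in\cA_{2n}$ for $n\geq3$. Proposition~\ref{p:calc}(1) gives
$$
s_n(\beta_n)=2(n-2)(n+1)\neq0\ .
$$
So these elements, together with $[\PP^1]$ and $[\PP^2]$, are polynomial generators. By the projective bundle formula, both $X_n$ and
$Y_n$ have $\chi_y$-genus $\chi_y(\PP^1)^2\chi_y(\PP^{n-2})$. Hence $\chi_y(\beta_n)=0$.
\end{proof}

As explained in Section~\ref{s:cob}, this completes the proof of Theorem~\ref{t:inv}.

\begin{proof}[Proof of Theorem~\ref{t:Fano}]
The anticanonical class of $P_1(L)$ is $2\xi+\ell+c_1(B)$. It is ample if both $c_1(B)+\ell$ and $c_1(B)-\ell$ are ample on $B$. This
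holds for $B=\PP^1\times\PP^1$ and $L=\OO(1,\pm1)$, so $X_3$ and $Y_3$ are Fano. By Proposition~\ref{p:calc}(2),
$$
c_1^3(X_3)=52\ ,\qquad c_1^3(Y_3)=44\ .
$$
The toric Fano varieties $X_3\times\PP^{n-3}$ and $Y_3\times\PP^{n-3}$ are $\A^1$-weakly equivalent by (H1). Their Chern numbers $c_1^n$
are $52$ and $44$ times $\binom n3(n-2)^{n-3}$. By Lemma~\ref{l:hcob} they are not $\A^1$-$h$-cobordant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
Let $S$ and $L_m$ be as in Lemma~\ref{l:orbit}. Over $B=S\times\PP^1$ define the toric variety
$$
Z_m=P_{n-3}(L_m\boxtimes\OO(1))\ .
$$
As a bundle over $S$ it is $F(L_m)$, where $F=\PP(\OO_{\PP^1}(1)\oplus\OO_{\PP^1}^{\oplus(n-3)})$ and $\Gm$ scales the first summand.
So all the $Z_m$ are $\A^1$-weakly equivalent by Lemma~\ref{l:orbit}.

Let $h$ be the class of a point of $\PP^1$. Then $\ell=L_m+h$ and $c_1(B)=c_1(S)+2h$, and we find
$$
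\ell^3=3L_m^2=-3\ ,\qquad c_1(B)\,\ell^2=2\,c_1(S)\cdot L_m+2L_m^2=2(4m^2+2m)\ .
$$
Proposition~\ref{p:calc}(3) with $r=n-3$ now yields
$$
c_1^n(Z_m)-c_1^n(Z_0)=n(n-3)(n-2)^{n-2}(4m^2+2m)\ .
$$
For $n\geq4$ this is strictly increasing in $m$. By Lemma~\ref{l:hcob}, no two of the $Z_m$ are $\A^1$-$h$-cobordant.
\end{proof}

For Theorem~\ref{t:bundle} we use the second part of Lemma~\ref{l:hcob}, together with the following restriction on the canonical
class of a projective bundle. A linear form on a lattice is called primitive if it maps the lattice onto $\Z$.

\begin{lem}\label{l:test}
Let $Y=\PP(V)$, where $V$ is a vector bundle of rank $r+1\geq2$ over a smooth projective variety $B$. Assume that $\Pic Y\cong\Z^2$,
and put $n=\dim Y$. Then the binary form $D\mapsto D^n$ on $\Pic Y$ has a primitive linear factor $\varphi$ of multiplicity exactly $r$
with $|\varphi(K_Y)|=r+1$.
\end{lem}
\begin{proof}
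We have $\Pic Y=\Z\xi\oplus\Pic B$, so $\Pic B$ is generated by an ample class $H$. The number $\xi^iH^{n-i}$ vanishes for $i<r$ and is
positive for $i=r$. Hence the form $(a\xi+bH)^n$ is divisible by $a^r$ but not by $a^{r+1}$. Take $\varphi(a\xi+bH)=a$. This is the
degree on lines in the fibres, so $\varphi(K_Y)=-(r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bundle}]
Let $G$ be the split simply connected group of type $B_5$. Its positive roots are $e_i\pm e_j$ for $1\leq i<j\leq5$, and the $e_i$.
Its simple roots are $\alpha_i=e_i-e_{i+1}$ for $i\leq4$, and $\alpha_5=e_5$. Let $P_I$ be the standard parabolic subgroup whose Levi
subgroup has the simple roots $\alpha_i$ with $i\notin I$. Put
$$
X=G/P_{\{2,5\}}\ ,\qquad X'=G/P_{\{3,5\}}\ .
$$
These are varieties of isotropic flags, of dimensions $(2,5)$ and $(3,5)$, in a quadratic space of dimension $11$.

The roots of the two Levi subgroups are the $e_i-e_j$ with $i$ and $j$ in the same block of the partitions $\{1,2\}\cup\{3,4,5\}$ and
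$\{1,2,3\}\cup\{4,5\}$, respectively. So the Levi subgroups are conjugate under a permutation in the Weyl group. For a parabolic
subgroup $P$ with Levi subgroup $G_0$, the map $G/G_0\to G/P$ is Zariski locally trivial. Its fibre is the unipotent radical of $P$,
which is an affine space. Therefore $X\simeq X'$ by (H1).

The fibre of $X'\to G/P_{\{3\}}$ is the flag variety of type $B_2$ belonging to the short simple root, which is $\PP^3$. The line bundle
of the fundamental weight $\omega_5$ restricts to $\OO(1)$ on it. Thus $X'$ is the projectivisation of a vector bundle of rank four.

It remains to compute the invariants of $X$. Its Picard group consists of the weights
$$
\lambda=a\omega_2+b\omega_5=\Big(a+\frac b2,\ a+\frac b2,\ \frac b2,\ \frac b2,\ \frac b2\Big)\ ,\qquad a,b\in\Z\ .
$$
The top self-intersection of $\lambda$ is a positive constant times the product of the inner products $(\lambda,\alpha)$, taken over
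the positive roots $\alpha$ outside the Levi subgroup. The sum of these roots is $-K_X$. See~\cite{BH}; the formulas hold over any
field, since $X$ is smooth and projective over $\Z$. There are $21$ such roots, and they fall into four groups:
$$
\begin{array}{l|c|c|c}
\text{roots }\alpha&\text{number}&\text{primitive multiple }\varphi\text{ of }(\lambda,\alpha)&\varphi(-K_X)\\ \hline
e_i-e_j\quad(i\leq2<j)&6&a&5\\
e_i+e_j\quad(i\leq2<j)&6&a+b&11\\
e_1,\ e_2,\ e_1+e_2&3&2a+b&16\\
e_i,\ e_i+e_j\quad(i,j\geq3)&6&b&6
\end{array}
$$
For the last column, the roots add up to $(8,8,3,3,3)=5\omega_2+6\omega_5$. So the intersection form of $X$ is a positive multiple of
$$
a^6(a+b)^6(2a+b)^3b^6\ .
$$
In no row does $|\varphi(K_X)|$ exceed the multiplicity of $\varphi$ by exactly one. By Lemma~\ref{l:hcob}, the same is true for every
variety that is $\A^1$-$h$-cobordant to $X$. By Lemma~\ref{l:test}, none of these varieties is a projective bundle of the kind in the
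statement.
\end{proof}

\begin{rem}
The varieties $X_n$ and $Y_n$ are dominated by one common $\A^1$-bundle. So the necessity in Theorem~\ref{t:inv} holds for every
equivalence relation that identifies a smooth variety with the $\A^1$-bundles over it. For even $n\geq4$ the Milnor number $s_n$ is a
Pontryagin number, and it takes opposite non-zero values on $X_n$ and $Y_n$. There is no conflict with~\cite{Ko}. Over the complex
numbers, conjugation in one factor of $\PP^1\times\PP^1$ lifts to a diffeomorphism between $X_n$ and $Y_n$, and this diffeomorphism
reverses the orientation.
\end{rem}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{Asok}
A.~Asok, {\em Splitting vector bundles and $\A^1$-fundamental groups of higher dimensional varieties}, J.~Topology {\bf 6} (2013),
311--348.

\bibitem{AKW}
A.~Asok, S.~Kebekus and M.~Wendt, {\em Comparing $\A^1$-$h$-cobordism and $\A^1$-weak equivalence}, Ann.~Sc.~Norm.~Super.~Pisa
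Cl.~Sci.~(5) {\bf 17} (2017); arXiv:1410.3038.

\bibitem{AM}
A.~Asok and F.~Morel, {\em Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}, Adv.~Math.~{\bf 227} (2011),
1990--2058.

\bibitem{BH}
A.~Borel and F.~Hirzebruch, {\em Characteristic classes and homogeneous spaces, I, II}, Amer.~J.~Math.~{\bf 80} (1958), 458--538 and
{\bf 81} (1959), 315--382.

\bibitem{CR}
A.~Chatzistamatiou and K.~R\"ulling, {\em Higher direct images of the structure sheaf in positive characteristic}, Algebra Number
Theory {\bf 5} (2011), 693--775.

\bibitem{F}
W.~Fulton, {\sl Intersection Theory}, 2nd edition, Springer-Verlag 1998.

\bibitem{Hir}
F.~Hirzebruch, {\em Some problems on differentiable and complex manifolds}, Ann.~Math.~{\bf 60} (1954), 213--236.

\bibitem{J}
J.-P.~Jouanolou, {\em Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in {\sl Algebraic $K$-theory I}, Lecture
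Notes in Math.~{\bf 341}, Springer-Verlag 1973, 293--316.

\bibitem{Kahn}
P.~J.~Kahn, {\em Chern numbers and oriented homotopy type}, Topology {\bf 7} (1968), 69--93.

\bibitem{Ko}
D.~Kotschick, {\em Topologically invariant Chern numbers of projective varieties}, Adv.~Math.~{\bf 229} (2012), 1300--1312;
arXiv:0903.1587.

\bibitem{LW}
A.~S.~Libgober and J.~W.~Wood, {\em Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types},
J.~Differential Geometry {\bf 32} (1990), 139--154.

\bibitem{MVW}
C.~Mazza, V.~Voevodsky and C.~Weibel, {\sl Lecture Notes on Motivic Cohomology}, American Math.~Soc.~2006.

\bibitem{Mi}
J.~W.~Milnor, {\em On the cobordism ring $\Omega^{\star}$ and a complex analogue, Part I}, Amer.~J.~Math.~{\bf 82} (1960), 505--521.

\bibitem{MV}
F.~Morel and V.~Voevodsky, {\em $\A^1$-homotopy theory of schemes}, Publ.~Math.~IH\'ES {\bf 90} (1999), 45--143.

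\bibitem{ST}
S.~Schreieder and L.~Tasin, {\em Algebraic structures with unbounded Chern numbers}, J.~Topology {\bf 9} (2016), 849--860.

\bibitem{St}
R.~E.~Stong, {\sl Notes on Cobordism Theory}, Princeton University Press 1968.

\bibitem{V}
V.~Voevodsky, {\em Motivic Eilenberg--MacLane spaces}, Publ.~Math.~IH\'ES {\bf 112} (2010), 1--99.

\bibitem{Wall}
C.~T.~C.~Wall, {\em Diffeomorphisms of 4-manifolds}, J.~London Math.~Soc.~{\bf 39} (1964), 131--140.

\end{thebibliography}

\end{document}
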